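\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,times,hyperref,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\allowdisplaybreaks

\begin{document}

\begin{center}
\textbf{\large On the factorization of \boldmath $\Phi_n(x)\,\Phi_m(x)+1$ \unboldmath}\\[4pt]
\textbf{\large and a conjecture of Filaseta, Martirosyan and Swan}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Filaseta, Martirosyan and Swan conjectured that $\Phi_n(x)\Phi_m(x)+1$ has exactly one non-cyclotomic irreducible factor for all integers $n,m>1$. We prove that, up to replacing $x$ by a power of $x$, the conjecture has at most finitely many exceptions. We also prove that for every $r$, the non-cyclotomic part of $\Phi_{n_1}(x)\cdots\Phi_{n_r}(x)+1$ is irreducible whenever $n_1,\dots,n_r$ are distinct integers exceeding $1$ whose product has sufficiently many distinct prime factors.
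\end{abstract}

{\footnotesize\noindent 2020 Mathematics Subject Classification: Primary 11R09; Secondary 11C08, 12E05.\\
Keywords: irreducible polynomial, cyclotomic polynomial, unit, Newton polygon.\par}

\section{Introduction}

For $w(x)\in\mathbb C[x]$, we call $\widetilde w(x)=x^{\deg w}\,\overline{w(1/\bar x)}$ the \textit{reciprocal} of $w(x)$. The cyclotomic polynomial $\Phi_n(x)$ is its own reciprocal when $n>1$. The \textit{non-cyclotomic part} of a polynomial in $\Z[x]$ is what remains after its cyclotomic factors are divided out. For example,
\[
\Phi_3(x)^2+1=(x^2+1)(x^2+2x+2)
\]
has non-cyclotomic part $x^2+2x+2$.

In their work on a conjecture of Nicol \cite{nicol} about $\Phi_n(x)+\Phi_m(x)$, Filaseta, Martirosyan and Swan were led to the following companion statement.

\begin{conjecture}[{\cite[Conjecture 1.5]{fms}}]\label{conj}
For all integers $n,m>1$, the polynomial $\Phi_n(x)\Phi_m(x)+1$ has an irreducible non-cyclotomic part.
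\end{conjecture}

They checked this for $n,m\le 500$, and they proved it for $n=2^ep_1p_2$ and $m=2^eq$, where $p_1,p_2,q$ are distinct odd primes. They also proved it for almost all coprime odd squarefree $n,m\le X$ having prescribed numbers $t$ and $s$ of prime factors, provided that $t+s$ is odd and $t+s=o(\sqrt{\log\log X})$. The pairs covered by these results have density zero. Their method requires a multiple of the polynomial whose non-constant coefficients are all $0$ or $1$. The general theorems on lacunary polynomials, such as those in \cite{schinzel} and \cite{ffk}, likewise apply only when the number of terms is small. Our main result places no condition on the prime factors of $n$ and $m$.

\begin{theorem}\label{mainthm}
There is an absolute constant $L_0$ with the following property. If $n,m>1$ and the non-cyclotomic part of $\Phi_n(x)\Phi_m(x)+1$ is reducible, then $\Phi_n(x)\Phi_m(x)=P_0(x^s)$ for some positive integer $s$ and some polynomial $P_0(x)$ of degree at most $L_0$.
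\end{theorem}

Such a $P_0(x)$ is a product of cyclotomic polynomials, so there are finitely many choices for it. By Lemma~\ref{capelli} below, $P_0(x)+1$ itself then has a reducible non-cyclotomic part. Thus Conjecture~\ref{conj} is reduced to a statement about finitely many polynomials. In terms of $n$ and $m$, we obtain the following.

\begin{corollary}\label{maincor}
There is an absolute constant $C_0$ such that every pair for which Conjecture~\ref{conj} fails is, up to order, of the form $(sn_0,sm_0)$ or $(psm_0,sm_0)$, where $n_0,m_0\le C_0$, the number $p$ is prime, and every prime factor of $s$ divides $m_0$. In particular, the conjecture holds for all but finitely many coprime pairs, and for all squarefree $n,m>C_0$.
\end{corollary}

Indices with many prime factors are the ones that lacunary methods do not reach. For these we prove more than was conjectured.

\begin{theorem}\label{manythm}
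For every positive integer $r$ there is an $\omega_0(r)$ with the following property. If $n_1,\dots,n_r$ are distinct integers exceeding $1$ and $n_1\cdots n_r$ has at least $\omega_0(r)$ distinct prime factors, then the non-cyclotomic part of $\Phi_{n_1}(x)\cdots\Phi_{n_r}(x)+1$ is irreducible.
\end{theorem}

The idea is as follows. Let $P=\Phi_{n_1}\cdots\Phi_{n_r}$ and suppose $P+1=uv$. At a primitive $n_j$-th root of unity $\zeta$, the number $v(\zeta)$ is a unit, so Kronecker's theorem gives $\tilde v(\zeta)/v(\zeta)=\pm\zeta^{k_j}$. This use of units goes back to the work of Seres \cite{seres} and Gy\H ory \cite{gyory} on irreducibility problems of Schur type. If the $k_j$ could be taken to be one integer between $0$ and $\deg P$, with one sign, then the polynomial $u\tilde v$ of Ljunggren's method \cite{ljunggren} would give an immediate contradiction. However, $k_j$ is at first only an unknown residue class. We determine it analytically. When there are many prime factors, the unit circle has arcs that contain many roots of $P$ and on which $|P|$ is extremely small. On such an arc $\tilde v/v$ rotates at nearly constant speed, and this speed gives the exponent. When the number of prime factors is bounded, we pass to several variables in the manner of Schinzel \cite{schinzel}, and prove irreducibility there whatever linear relations the exponents may satisfy.

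\begin{notation}
We write $\omega(n)$ for the number of distinct primes dividing $n$, and we often use $n/\phi(n)\le\omega(n)+1$. We set $g_1(x)=1-x$ and $g_a(x)=\Phi_a(x)$ for $a>1$, so that
\[
g_a(x)=\prod_{d\mid a}(1-x^{a/d})^{\mu(d)}\qquad(a\ge1).
\]
Measures and norms $\|\cdot\|_p$ on the unit circle refer to arc length normalized to total mass $1$. Constants implied by $O$ and $\ll$ depend at most on $r$.
\end{notation}

Section~2 contains the algebraic preliminaries. In Section~3 we find the arcs just described, and in Section~4 we prove Theorem~\ref{manythm}. Section~5 sets up the passage to several variables, and Section~6 completes the proofs of Theorem~\ref{mainthm} and Corollary~\ref{maincor}. Section~7 describes what remains open.

\section{Preliminaries on factorizations}

We begin with the effect of replacing $x$ by a power of $x$.

\begin{lemma}\label{capelli}
Let $f(x)\in\Z[x]$ be monic with $f(0)=2$. If the non-cyclotomic part of $f(x)$ is irreducible, then so is that of $f(\pm x^s)$ for every positive integer $s$.
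\end{lemma}

\begin{proof}
Let $f_0$ be the non-cyclotomic part of $f$. It is irreducible with constant term $\pm2$, so none of its roots is a unit. The same is then true of the roots of $f_0(\pm x^s)$. Hence every irreducible factor of $f_0(\pm x^s)$ has constant term $\pm2$, and there is only one such factor.
\end{proof}

In order to include the case $n=m$, we work with
\begin{equation}\label{setup}
f(x)=P(x)+c,\qquad P(x)=\Phi_{n_1}(x)\cdots\Phi_{n_r}(x),\qquad L=\deg P,
\end{equation}
where the \textit{indices} $n_1,\dots,n_r$ are distinct integers exceeding $1$, and where either $c=1$, or else $c=i$, $r=1$ and $n_1$ is odd. Put $\OO=\Z[c]$. Each $\Phi_{n_j}$ is irreducible over $\Q(c)$, and $f(0)=1+c$ is prime in $\OO$. A \textit{splitting} of $f$ is a factorization $f=uv$ into monic polynomials in $\OO[x]$, each having a root that is not a root of unity. For $c=1$, a splitting exists precisely when the non-cyclotomic part of $f$ is reducible.

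\begin{lemma}\label{equal}
Suppose that $n>1$ and the non-cyclotomic part of $\Phi_n(x)^2+1$ is reducible. Then the odd part $n_1$ of $n$ exceeds $1$, and $\Phi_{n_1}(x)+i$ has a splitting.
\end{lemma}

\begin{proof}
We have $\Phi_n(x)=g_{n_1}(\pm x^s)$ for some $s$. By Lemma~\ref{capelli}, the non-cyclotomic part of $g_{n_1}^2+1$ is reducible, so $n_1>1$. If $\Phi_{n_1}+i$ had no splitting, it would have just one irreducible factor $f_0$ over $\Q(i)$ whose roots are not roots of unity, counted with multiplicity. The complex conjugate of $f_0$ divides $\Phi_{n_1}-i$ and so is coprime to $f_0$. Their product, which is the non-cyclotomic part of $\Phi_{n_1}^2+1$, would be irreducible over $\Q$.
\end{proof}

Given a splitting $f=uv$, we put
\[
B=\tilde v/v\qquad\text{and}\qquad W=u\tilde v,\qquad\text{so that}\qquad W\widetilde W=f\tilde f .
\]
A \textit{phase} for a divisor $A$ of $P$ is a monomial $\epsilon x^k$, with $\epsilon\in\OO^\times$ and $k\in\Z$, such that $\tilde v\equiv\epsilon x^kv\pmod A$ in $\OO[x,x^{-1}]$. Part (i) of the next lemma is essentially \cite[Lemma 3.2]{fms}. The comparison of $x$ with $x^\ell$ in part (iv) is a familiar device for roots of unity; see \cite{bs}.

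\begin{lemma}\label{phase}
Let $f=uv$ be a splitting of the polynomial in \eqref{setup}.
\begin{enumerate}[label=(\roman*)]
\item Each of $\tilde u/u$ and $\tilde v/v$ has a pole in $\mathbb C^\times$, so neither is a monomial.
\item Each $\Phi_{n_j}$ has a phase.
\item If $\epsilon x^k$ is a phase for $A$, then $|k|\ge\deg A-\deg v$ and $|L-k|\ge\deg A-\deg u$.
\item If $\ell$ is a prime not dividing $n_1\cdots n_r$, then $\deg u$ and $\deg v$ are at least $L/(2r\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\tilde f=P+\bar cx^L$, so every common root of $f$ and $\tilde f$ satisfies $x^L=c^2$. A root of $v$ that is not a root of unity is therefore not a root of $\tilde v$, and likewise for $u$. This proves (i).

Let $\zeta$ be a root of $\Phi_{n_j}$. Then $u(\zeta)v(\zeta)=c$, so $v(\zeta)$ is a unit in the abelian field $\Q(c,\zeta)$. Hence $B(\zeta)=\zeta^{\deg v}\,\overline{v(\zeta)}/v(\zeta)$ is an algebraic integer whose conjugates all have absolute value $1$. By Kronecker's theorem it is a root of unity in $\Q(c,\zeta)$, and so it has the form $\epsilon\zeta^k$. Since $\Phi_{n_j}$ is irreducible over $\Q(c)$, we obtain (ii).

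By (i), the Laurent polynomial $\tilde v-\epsilon x^kv$ is not zero. It has at most $\deg v+|k|$ non-zero roots, which gives the first inequality in (iii). Since $\tilde f\equiv\bar c^2x^Lf\pmod A$, we also have $\tilde u\equiv\bar\epsilon\bar c^2x^{L-k}u\pmod A$, which gives the second.

For (iv), take an index $n$ with $\phi(n)\ge L/r$ and a phase $\epsilon x^k$ for $\Phi_n$. The equation $B(x^\ell)=\epsilon^{1-\ell}B(x)^\ell$ holds at all roots of $\Phi_n$. It is not an identity, as one sees by comparing the largest orders of the poles in $\mathbb C^\times$ on the two sides. Clearing denominators gives $\phi(n)\le2\ell\deg v$. The roles of $u$ and $v$ can be interchanged.
\end{proof}

\section{Preliminaries for the case of many prime factors}

In this section and the next, $r$ is fixed and $\omega=\omega(n_1\cdots n_r)$ is sufficiently large in terms of $r$. Write
\[
P(x)=\prod_d(1-x^d)^{b_d},\qquad h(x)=\log|P(x)|=-\real\sum_{j\ge1}\frac{\sigma_j}{j}x^j\quad(|x|<1).
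\]
Here $\sigma_j=\sum_{d\mid j}db_d$ is the sum of the $j$-th powers of the roots of $P$.

For each pair of indices with $n_j\nmid n_k$, fix a prime that divides $n_j$ to a higher power than it divides $n_k$. We call these primes \textit{special}; there are fewer than $r^2$ of them. Call an index \textit{maximal} if it divides no other index. If $n$ is maximal and $d$ is a squarefree divisor of $n$ with no special prime factor, then $n/d$ divides no other index, and so
\begin{equation}\label{nocancel}
b_{n/d}=\mu(d)\ne0 .
\end{equation}

Our first aim is to show that $\|h\|_1$ is large. For this we need a bound for the additive energy of a set of divisors. It is due to Letendre \cite[Theorem 3(a)]{letendre}, who obtained $O(7.8784716^t)$. We include a short proof of the form that we use.

\begin{lemma}\label{energy}
There is an absolute constant $\kappa<8$ such that, if $n$ is a product of $t\ge1$ distinct primes, then $d_1+d_2=d_3+d_4$ has at most $\kappa^t$ solutions in positive divisors of $n$.
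\end{lemma}

\begin{proof}
Given a solution, attach to each prime $p\mid n$ the vector in $\{0,1\}^4$ that records which $d_j$ it divides. This vector never has exactly three ones. Let $\pi_1,\dots,\pi_4$ be the maps on $\{0,1\}^4$ that delete one coordinate, and let $\pi_5$ be the map that identifies $1100$ with $0011$. For each $j$, a solution is determined by the images of its $t$ vectors under $\pi_j$. This is clear for $j\le4$. For $j=5$, let $q$ and $q'$ be the products of the primes with vectors $1100$ and $0011$. The numbers $d_1/q$, $d_2/q$, $d_3/q'$, $d_4/q'$ are known, and the equation determines the reduced fraction $q/q'$.

Choose a solution and a prime uniformly at random, and let $\nu$ be the distribution of the resulting vector. By subadditivity and concavity of the entropy $\mathbf H$, the logarithm of the number of solutions is at most $t\min_j\mathbf H(\pi_j\nu)$. By compactness, it suffices to show that this minimum is less than $\log8$ for every distribution $\nu$ that vanishes on the vectors with three ones. If $\mathbf H(\pi_j\nu)\ge\log8$ for all $j\le4$, then these four images are uniform, so any two adjacent vectors have total mass $1/8$. It follows that $\nu$ is uniform on the eight vectors with an even number of ones. Then $\pi_5\nu$ is supported on seven points, and $\mathbf H(\pi_5\nu)<\log 8$.
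\end{proof}

\begin{lemma}\label{l1}
There is an $\eta=\eta(r)>0$ such that $\|h\|_1\ge\exp(6\eta\omega)$.
\end{lemma}

\begin{proof}
Let $t=\max_j\omega(n_j)\ge\omega/r$. This maximum is attained at a maximal index, so \eqref{nocancel} gives $\sum b_d^2\gg2^t$. We have
\[
b_d=\sum_{j\mid d}\frac{\mu(j)}{j}\cdot\frac{\sigma_{d/j}}{d/j},
\]
and $b_d=0$ unless $d\mid n_1\cdots n_r$. The sum of $1/j$ over the squarefree divisors of $n_1\cdots n_r$ is at most $\omega+1$. Minkowski's inequality and Parseval's identity now give $\|h\|_2\gg2^{t/2}/\omega$.

By the Hausdorff--Young inequality, $\log|1-x|$ differs from $-\real\sum_{j\le J}x^j/j$ by a function of $L^4$ norm $O(J^{-1/4})$. Take $J=16^t$. For an index $n$, put $Q(x)=\sum_{d\mid n}\mu(d)x^{n/d}$. Then $\log|\Phi_n(x)|$ differs from $-\real\sum_{j\le J}Q(x^j)/j$ by a function of $L^4$ norm $O(1)$. Lemma~\ref{energy}, applied to the product of the primes dividing $n$, gives $\|Q\|_4^4\le\kappa^t$. Hence $\|h\|_4\ll\omega\kappa^{t/4}$. By H\"older's inequality,
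\[
\|h\|_1\ge\|h\|_2^3/\|h\|_4^2\gg\omega^{-5}(8/\kappa)^{t/2}.\qedhere
\]
\end{proof}

From now on, set $H=\exp(\eta\omega)$. Every fixed power of $\omega$ is $H^{o(1)}$. Since $\phi(n)\ge\omega(n)!$, we also have $H=o(L)$. For a root $\alpha$ of $f$, define
\[
K_\alpha(x)=\frac{(|\alpha|^2-1)\,x}{(x-\alpha)(1-\bar\alpha x)} .
\]
If $|w|=1$ and $w\ne\alpha$, then
\begin{equation}\label{kernel}
K_\alpha(w)=\frac{|\alpha|^2-1}{|w-\alpha|^2}=1-2\real\frac{w}{w-\alpha}.
\end{equation}
Sums over roots are always taken with multiplicity.

\begin{lemma}\label{good}
There is a subset $\mathcal G$ of the unit circle, of measure at least $4^{-\omega}$, such that for each $w\in\mathcal G$ the polynomial $f$ has no root in the disc $|x-w|\le H/L$, and
\[
\sum_{|\alpha|<1}|K_\alpha(w)|\ll L/H,\qquad\sum_{|\alpha|\ge1}K_\alpha(w)=L+O(L/H).
\]
\end{lemma}

\begin{proof}
Let $\rho=\exp(-1/L)$, and let $\PP[\psi]$ denote the Poisson integral of a function $\psi$ on the unit circle. Inside the circle we have $h=\PP[h]$. Put $h_\rho(w)=h(\rho w)$ and
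\[
\mathcal V(w)=\PP\big[(h-h(\rho w))^2\big](\rho w)=\PP[h^2](\rho w)-h(\rho w)^2 .
\]
The mean value of $\mathcal V$ is $\frac12\sum_j(1-\rho^{2j})\sigma_j^2/j^2$. We claim that this is $O(\omega^3)$. The contribution of an index $n$ to $\sigma_j$ is a Ramanujan sum, of absolute value at most $\gcd(n,j)$. Also,
\[
\sum_{j\le J}\gcd(n,j)^2\le J\sum_{d\mid n}d\le Jn^2/\phi(n).
\]
Hence $\sum_{j\le J}\sigma_j^2\ll\omega^2LJ$. Now use $1-\rho^{2j}\le\min\{1,2j/L\}$. The terms with $j>L$ contribute $O(\omega^2)$, and so does each of the $O(\omega)$ dyadic ranges between $4^{-\omega}L$ and $L$. The remaining terms contribute $O(4^{-\omega}\|h\|_2^2)=O(1)$, since $\|h\|_2\ll2^\omega$. This proves the claim. The same sum bounds $\|h-h_\rho\|_2^2$, so Lemma~\ref{l1} gives $\|h_\rho\|_1\ge H^6/2$.

Since $h_\rho$ has mean $0$, its negative part has integral at least $H^6/4$. The points where that part is at most $H^5$ contribute at most $H^5$, and those where it exceeds $4^\omega$ contribute $O(1)$. By a dyadic decomposition, there is a $D\in[H^5,4^\omega]$ for which the set where $h_\rho\le-D$ has measure $\gg H^6/(\omega D)$. The set where $\mathcal V>D/H^5$ has measure $\ll\omega^3H^5/D$. Therefore
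\[
\mathcal G=\{w:\ h(\rho w)\le-D,\ \ \mathcal V(w)\le D/H^5\}
\]
has measure at least $1/D\ge4^{-\omega}$.

Fix $w\in\mathcal G$. If $|x|\le\rho$ and $|x-w|\le3H/L$, then the Poisson kernel at $x$ is $O(H^2)$ times the Poisson kernel at $\rho w$. Thus $|h(x)-h(\rho w)|^2\ll H^2\mathcal V(w)$, and $h(x)\le-D/2$. For $\rho\le|x|\le1$, comparing the linear factors of $P$ gives $h(x)\le h(\rho x/|x|)+1/2$. For $|x|>1$, we have $h(x)=h(1/\bar x)+L\log|x|$. It follows that
\[
|P(x)|\le\exp(-D/3)\qquad\text{for }|x-w|\le H/L .
\]
In particular, $f=P+c$ has no root in this disc. By \eqref{kernel} and Cauchy's estimate,
\begin{equation}\label{total}
\sum_\alpha K_\alpha(w)=L-2\real\frac{wf'(w)}{f(w)}=L+O(L/H).
\end{equation}

On the unit circle we have
\[
\log|f|\le\log(1+\exp h)\le\exp(-D/2)+4\big(h-h(\rho w)\big)^2/D,
\]
as one checks separately where $h\le-D/2$ and where $h>-D/2$. The Poisson--Jensen formula now gives
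\[
\sum_{|\alpha|<1}\log\left|\frac{1-\bar\alpha\rho w}{\rho w-\alpha}\right|=\PP[\log|f|](\rho w)-\log|f(\rho w)|\ll H^{-5}.
\]
By the inequality $\log(1/z)\ge(1-z^2)/2$ and the bound $|w-\alpha|>H/L$, each term on the left is at least
\[
\frac{(1-\rho^2)(1-|\alpha|^2)}{2|1-\bar\alpha\rho w|^2}\gg\frac{|K_\alpha(w)|}{L}.
\]
This proves the first estimate of the lemma, and the second follows from \eqref{total}.
\end{proof}

Finally, we need to know that short arcs contain neighboring primitive roots of unity.

\begin{lemma}\label{sieve}
Let $n$ be an index and let $\delta=\gcd(n,2)$. Every interval of length $H^{1/10}$ contains an integer $j$ for which $j(j+\delta)$ is coprime to $n$.
\end{lemma}

\begin{proof}
Put $Z=H^{1/10}$. Let $q$ be the product of the primes $p\le8\omega$ that divide $n$, and let $t=\omega(q)$, so that $t=o(\omega)$. The integers $j$ with $j(j+\delta)$ coprime to $q$ have a density $\theta\ge3^{-t}$. By inclusion and exclusion, the interval contains $\theta Z+O(3^t)$ of them. For each prime $p>8\omega$, the number of these with $p\mid j(j+\delta)$ is $2\theta Z/p+O(3^t)$. Removing them for all such $p$ dividing $n$ leaves at least $3\theta Z/4-O(\omega3^t)$ integers, and this number is positive.
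\end{proof}

\section{The proof of Theorem~\ref{manythm}}

We prove the following, which contains Theorem~\ref{manythm}.

\begin{theorem}\label{nosplit}
If $\omega(n_1\cdots n_r)$ is sufficiently large in terms of $r$, then the polynomial $f$ in \eqref{setup} has no splitting.
\end{theorem}

Assume that $f=uv$ is a splitting. We first separate the indices by size. Put $\Lambda=r^2+7$. Among the numbers $\omega^{2\Lambda^j}$ with $0\le j\le r^2+r$, there is a $Y$ such that the interval $(Y,Y^\Lambda]$ contains no special prime and none of the ratios $L/\phi(n_j)$. Note that $\omega^2\le Y=H^{o(1)}$. Call an index $n$ \textit{large} if $\phi(n)\ge L/Y$. Write $P=AC$, where $A$ is the product of the $\Phi_n$ with $n$ large, and put $M=\deg C$. Then
\begin{equation}\label{Msmall}
M\le rLY^{-\Lambda}.
\end{equation}
Let $\ell$ be the least prime not dividing $n_1\cdots n_r$. Since $\ell\ll\omega\log\omega$, Lemma~\ref{phase}(iv) gives
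\begin{equation}\label{degs}
\deg u\ge2L/Y\qquad\text{and}\qquad\deg v\ge2L/Y .
\end{equation}

\begin{lemma}\label{common}
The polynomial $A$ has a phase $\epsilon x^k$ with $L/Y\le k\le L-L/Y$.
\end{lemma}

\begin{proof}
Fix $w\in\mathcal G$. Logarithmic differentiation gives $xB'(x)/B(x)=\sum K_\alpha(x)$, where the sum is over the roots of $v$. Let $\beta$ be the value of this sum at $w$. By Lemma~\ref{good}, $\beta$ is real and lies within $O(L/H)$ of the interval $[0,L]$.

Let $x=w\exp(is/L)$, where $s$ is complex and $|s|\le\sqrt H$. Every root $\alpha$ of $f$ satisfies $|w-\alpha|>H/L$, and hence also $|\alpha|/|w-\alpha|\ll L/H$. Therefore $K_\alpha(x)=K_\alpha(w)(1+O(|s|/H))$. Since $\sum|K_\alpha(w)|\ll L$, we obtain $xB'(x)/B(x)=\beta+O(L|s|/H)$. Integration gives
\begin{equation}\label{local}
B\big(w\exp(is/L)\big)=B(w)\exp\big(i\beta s/L+O(|s|^2/H)\big).
\end{equation}

Let $n$ be a large index, and let $\epsilon x^k$ be a phase for $\Phi_n$. As $L/n\le Y$, Lemma~\ref{sieve} shows that every real interval of length $H^{1/9}$ contains two values of $s$ for which $x$ is a primitive $n$-th root of unity, the ratio of these two roots being $\exp(2\pi i\delta/n)$. Using such a pair with $|s|\le H^{1/9}$ in \eqref{local}, we find
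\[
\exp(2\pi ik\delta/n)=\exp\big(2\pi i\beta\delta/n+O(H^{-7/9})\big).
\]
We are free to change $k$ by a multiple of $n/\delta$, changing the sign of $\epsilon$ if necessary. Since $n\le(\omega+1)L$, we can arrange that
\begin{equation}\label{kbeta}
|k-\beta|\le L/\sqrt H .
\end{equation}
By \eqref{local} and \eqref{kbeta}, the function $x^{-k}B(x)-\epsilon$ of $s$ is analytic and $O(1)$ on $|s|\le\sqrt H$. It vanishes whenever $x$ is a primitive $n$-th root of unity, and so it has at least $H^{1/3}$ zeros in $|s|\le\sqrt H/2$. Jensen's formula yields
\begin{equation}\label{close}
|B(w)-\epsilon w^k|\ll2^{-H^{1/3}}.
\end{equation}

We have now attached to each $w\in\mathcal G$ and each large index a phase with $|k|\le2L$ that satisfies \eqref{close}. The exponents of two phases for $\Phi_n$ differ by a multiple of $n/4$, so each large index has only $O(Y)$ phases with $|k|\le 2L$. For two different monomials $\epsilon x^k$ and $\epsilon'x^{k'}$ and for $\xi>0$, the set of $w$ with $|\epsilon w^k-\epsilon'w^{k'}|\le\xi$ has measure $O(\xi)$. The set of $w\in\mathcal G$ whose attached phases are not all equal therefore has measure $O(Y^22^{-H^{1/3}})$, which is less than $4^{-\omega}$. For some $w\in\mathcal G$, then, they are all the same monomial $\epsilon x^k$. It is a phase for $A$.

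By \eqref{kbeta}, the exponent $k$ lies within $2L/\sqrt H<L/Y$ of $[0,L]$. By Lemma~\ref{phase}(iii), \eqref{Msmall} and \eqref{degs}, both $|k|$ and $|L-k|$ are at least $L/Y$. The lemma follows.
\end{proof}

The roots of $C$ may be too sparse to be seen on our arcs. We reach them by an algebraic argument.

\begin{proof}[Proof of Theorem~\ref{nosplit}]
With $\epsilon x^k$ as in Lemma~\ref{common}, we have $W\equiv\epsilon x^kf\equiv c\epsilon x^k\pmod A$. Thus
\[
W=c\epsilon x^k+AX
\]
for some polynomial $X$ of degree $M$. It suffices to show that $C\mid X$. Indeed, $AX$ is then a constant multiple of $P$, and since $0<k<L$, the leading coefficient $\overline{v(0)}$ of $W$ equals its constant term $u(0)$. This gives $1+c=|v(0)|^2$ with $v(0)\in\OO$, which is impossible.

We may therefore suppose that $C\ne1$, so that $c=1$. Put $E=X\widetilde X-C^2$. Expanding $W\widetilde W=(AC+1)(AC+x^L)$ and dividing by $A$, we obtain
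\[
AE=C+x^LC-\epsilon x^k\widetilde X-\epsilon x^{L-k}X .
\]
Hence the power series $E$ and $C/A$ agree in all degrees less than $L/Y$. In particular $E(0)=1$, and we can write $E=\prod(1-\beta_\nu x)$ with at most $2M$ factors and all $\beta_\nu\ne0$. The roots of $A$, and those of $C$, are permuted by taking $\ell$-th powers. Since $2M\ell<L/Y$, comparing the logarithmic derivatives of $E$ and $C/A$ gives $\sum\beta_\nu^{\ell j}=\sum\beta_\nu^j$ for $1\le j\le2M$. So the $\beta_\nu$ are also permuted by taking $\ell$-th powers, and they are roots of unity.

Now $P$ agrees in degrees less than $L/Y$ with $C^2/E$, which is a quotient of products of polynomials $g_a$ with $\phi(a)\le2M$. The exponent $b_j$ depends only on the terms of $P$ of degree at most $j$. Therefore
\begin{equation}\label{gap}
b_j=0\qquad\text{whenever }j<L/Y\text{ and }\phi(j)>2M .
\end{equation}
Let $n$ be a large maximal index, and let $d$ be a squarefree divisor of $n$ with no special prime factor. By \eqref{nocancel} and \eqref{gap}, either $n/d\ge L/Y$ or $n/d\le2(\omega+1)M$. Since $L/Y\le n\le(\omega+1)L$, it follows that
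\[
d\le Y^2\qquad\text{or}\qquad d\ge Y^{\Lambda-2}.
\]
So the non-special primes less than $Y^{\Lambda-2}$ that divide $n$ are each at most $Y^2$. Their product is also at most $Y^2$, since otherwise a partial product would lie in $(Y^2,Y^4]$. The special primes less than $Y^{\Lambda-2}$ are at most $Y$. Every large index divides a large maximal index. We conclude that for every large index $n$, the product $a$ of the primes less than $Y^{\Lambda-2}$ that divide $n$ satisfies $a\le Y^{r^2+2}$.

The quotient $g_a(x^{n/a})/\Phi_n(x)$ is a polynomial of degree
\[
\phi(n)\Big(\prod_{p\mid n,\ p\nmid a}(1-1/p)^{-1}-1\Big)\le2\omega Y^{2-\Lambda}\phi(n).
\]
Let $T$ be the product of these quotients over the large indices. As $n/a\ge LY^{-r^2-3}$ for each of them, $AT$ agrees with $1$ in degrees less than $LY^{-r^2-3}$. Hence $E$ agrees with $CT$ in those degrees. Both $E$ and $CT$ have degree at most $LY^{3-\Lambda}=LY^{-r^2-4}$, so $E=CT$. Thus $C\mid X\widetilde X$. Since $C$ is a product of distinct irreducible polynomials, each equal to its reciprocal, we obtain $C\mid X$.
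\end{proof}

\section{Preliminaries for the case of few prime factors}

Assume from now on that Theorem~\ref{mainthm} is false. By Lemma~\ref{equal}, there is an infinite sequence of polynomials $f=P+c$, each with a splitting $f=uv$, such that
\begin{equation}\label{unbounded}
\text{no fixed $P_0$ has $P\in\{P_0(x^s):s\ge1\}$ for infinitely many members.}
\end{equation}
Here either $c=1$ and $P=\Phi_n\Phi_m$ with $n\ne m$ throughout the sequence, or $c=i$ and $P=\Phi_n$ with $n$ odd throughout. In the second case, everything below that comes from $m$ is to be omitted.

By Theorem~\ref{nosplit}, $\omega(nm)$ is bounded. Passing to a subsequence, we may suppose that $\omega(n)$ and $\omega(m)$ are constant, and that each prime factor of $n$ or $m$, listed in increasing order, is constant or tends to infinity. Let $a$ be the product of the constant primes dividing $n$, and $n'$ the product of the other primes dividing $n$. Define $b$ and $m'$ from $m$ in the same way. With $y=n/a$ and $z=m/b$, we have
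\begin{equation}\label{product}
P=\prod_{d\mid n'}g_a(x^{y/d})^{\mu(d)}\prod_{d'\mid m'}g_b(x^{z/d'})^{\mu(d')}=\frac{P_1}{P_2},
\end{equation}
where $P_1$ and $P_2$ collect the factors with exponent $1$ and $-1$, respectively. We may suppose that $z\le y$ and that $z/y$ converges.

The polynomial $P_2f=P_1+cP_2$ has bounded $L^2$ norm. The polynomial $P_2W\in\OO[x]$ has the same norm, because $|W|=|f|$ on the unit circle. Hence it has a bounded number of terms, and we may suppose that its list of non-zero coefficients is constant.

We regard exponents as integer sequences, identifying two sequences if they eventually agree. Let $\Gamma$ be the group generated by the sequences $y/d$ and $z/d'$, which we call its \textit{generators}. Let $\Gamma'$ be the group generated by $\Gamma$ and the exponents of $P_2W$. After passing to a diagonal subsequence, every non-zero element of $\Gamma'$ is eventually positive or eventually negative. Thus $\Gamma\subseteq\Gamma'$ are ordered free abelian groups of finite rank.

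The group rings $\OO[\Gamma]$ and $\OO[\Gamma']$, with monomials written $x^\gamma$, are Laurent polynomial rings and so have unique factorization. Their units are the monomials with coefficient in $\OO^\times$. An identity holds in them precisely when it holds for all late members of our sequence. For an element $U$, we obtain $\bar U$ by conjugating the coefficients and negating the exponents. The \textit{lowest} and \textit{highest} terms of $U$ refer to the order on $\Gamma'$, and the \textit{width} of $U$ is the difference of their exponents. An element of $\Gamma$ is \textit{primitive} if it belongs to a basis of $\Gamma$.

We call $U$ \textit{cyclotomic} if it divides a product of binomials $1-x^\gamma$ with $\gamma\ne0$. The lowest and highest coefficients of such a $U$ are units, and each irreducible factor $\pi$ of $U$ is an associate of $\bar\pi$.

\begin{lemma}\label{factors}
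The factors $g_a(x^{y/d})$ and $g_b(x^{z/d'})$ in \eqref{product} are irreducible in $\OO[\Gamma]$. Two of them are associates only in the case of a \emph{coincidence}, by which we mean that $a=b$ and $y/d=z/d'$. If a coincidence occurs, then $y\ne z$, every generator is primitive, and there is an automorphism $x^\gamma\mapsto\pm x^\gamma$ of $\OO[\Gamma]$ that replaces $a$ by its odd part in every factor.
\end{lemma}

\begin{proof}
Write $y/d=j\gamma$ with $j$ a positive integer and $\gamma$ primitive. The fixed integer $j$ eventually divides $n$, so its prime factors divide $a$. Hence $g_a(x^{y/d})=g_{aj}(x^\gamma)$, which is irreducible. Up to associates, this element determines $\gamma$ and $aj$, and therefore $a$ and $y/d$. This proves the first two assertions.

Suppose a coincidence occurs. Then $y\ne z$ because $n\ne m$. For each fixed prime $p$, all the generators eventually have the same $p$-adic valuation, so none is $p$ times an element of $\Gamma$. Taking $p=2$, we also see that there is a character $\Gamma\to\{\pm1\}$ sending every generator to $-1$. Since $g_{2j}(-x)=g_j(x)$ for odd $j$, this gives the automorphism when $a$ is even.
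\end{proof}

The next lemma will be applied to two different edges of a Newton polygon.

\begin{lemma}\label{edge}
Let $S\in\OO[\Gamma]$ have lowest term $1$ and a unit as its highest coefficient. Suppose that $1+cS=U_0V_0$, where $U_0$ and $V_0$ have positive width. Then $S$ cannot divide both $U_0\bar U_0-1$ and $V_0\bar V_0-1$.
\end{lemma}

\begin{proof}
Suppose it does. We may assume that the width $\delta$ of $U_0$ is at most half the width of $S$. After multiplying $U_0$ by a unit, we may also assume that its highest term is $x^\delta$ and its lowest term is a constant $u_0\neq0$. Then $x^\delta(U_0\bar U_0-1)$ has lowest term $u_0$ and width $2\delta$. Being a multiple of $S$, it equals $u_0S$. Reducing modulo $U_0$, we see that $U_0$ divides $x^\delta-\bar cu_0$. A comparison of widths gives $U_0=x^\delta-\bar cu_0$. Hence $c=-1$, a contradiction.
\end{proof}

\section{The proof of Theorem~\ref{mainthm}}

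We first choose a grading that isolates the largest exponents. The map $\gamma\mapsto\lim\gamma/y$ is a homomorphism $\Gamma\to\mathbb R$ that vanishes on $y/d$ and $z/d'$ for $d,d'>1$. If $\lim z/y$ is irrational, compose it with a $\Q$-linear map that fixes $1$ and sends this limit to $0$. After rescaling, we obtain a surjective homomorphism $\deg:\Gamma\to\Z$ with $\deg y>0$ and $\deg z\ge0$, which vanishes on the remaining generators. In this section, ``degree'' refers to this grading. Let $\Gamma_0$ be its kernel, and identify $\OO[\Gamma]$ with $\OO[\Gamma_0][t,t^{-1}]$, where $t$ is a monomial of degree $1$.

Let $\Pi=g_a(x^y)g_b(x^z)$ if $\deg z>0$, and let $\Pi=g_a(x^y)$ otherwise. After cancelling common factors in \eqref{product}, we have $P=\Pi R/S$ with coprime $R,S\in\OO[\Gamma_0]$. Put
\[
F=\Pi R+cS .
\]
Then $P_2f$ is the product of $F$ and a cyclotomic element.

\begin{lemma}\label{multi}
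The element $F$ is not a product of two non-cyclotomic elements of $\OO[\Gamma]$.
\end{lemma}

\begin{proof}
Assume that $F=UV$ is such a product. If there is a coincidence, Lemma~\ref{factors} allows us to suppose that $a=b$ is odd. We take $U$ and $V$ to be polynomials in $t$ with non-zero constant coefficients $U_0$ and $V_0$, and we take the lowest exponents of $U_0$ and $V_0$ to be $0$. The constant coefficient of $F$ is $R+cS$, and its leading coefficient is $\lambda R$, where the unit $\lambda$ is the leading coefficient of $\Pi$. These are coprime, so $U$ and $V$ have positive degree.

\medskip\noindent\textit{Step 1: we have $R=1$.}
Let $\pi$ be one of the irreducible factors of $R$. Modulo $\pi$, the polynomial $F$ is non-zero of degree $0$. Hence $U=U_0+\pi U_1$ and $V=V_0+\pi V_1$, where $U_1$ and $V_1$ are divisible by $t$. Their leading coefficients $u_1$ and $v_1$ satisfy $\pi^2u_1v_1=\lambda R$. So $\pi$ occurs exactly twice in $R$ and arises from a coincidence. Thus $c=1$ and $\pi=g_a(x^s)$ with $a$ odd and $s$ primitive.

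Reducing $F=UV$ modulo $\pi^2$ gives $U_0V_1+V_0U_1\equiv0\pmod\pi$. None of $U_0,V_0,u_1,v_1$ is divisible by $\pi$, so $U_0v_1\equiv-V_0u_1\pmod\pi$. Therefore
\begin{equation}\label{square}
-\lambda RS/\pi^2\equiv(V_0u_1)^2\pmod\pi .
\end{equation}
Write $\Gamma_0=\Z s\oplus\Gamma_1$. Then $\Z[\Gamma_0]/(\pi)=\Z[\zeta][\Gamma_1]$, where $\zeta$ is a primitive $a$-th root of unity. For any group ordering of $\Gamma_1$, the lowest coefficient of the left side of \eqref{square} must be a square in $\Q(\zeta)$. No number $-\zeta^j$ is such a square, since $a$ is odd.

The other generators are primitive and positive, so they are not proportional to $s$. If $a>1$, it follows that the image of each factor of $\lambda RS/\pi^2$ has a power of $\zeta$ as its lowest coefficient, and we have a contradiction.

Let $a=1$. Since $F$ has degree at least $2$, we must have $\deg z>0$. Then $\lambda$ has coefficient $1$, and $y/z$ is bounded above and below. We know that $y/z\ne1$ and that $y/z$ is a ratio of divisors of $n'$ and $m'$. So in lowest terms $y/z=d_0/d_0'$ with $d_0,d_0'>1$. Every coincidence has $d_0\mid d$ and $d_0'\mid d'$. If $n'$ had three prime factors, some product $d$ of two of them would not be divisible by $d_0$, and $g_a(x^{y/d})$ would occur exactly once in $R$. This has been excluded, and the same applies to $m'$. Hence $n'$ and $m'$ each have two prime factors, $s=y/n'=z/m'$ and $R=\pi^2$. Also, $S$ is a product of four binomials $1-x^{sp}$ with $p\to\infty$. No non-empty sum of these exponents $sp$, with repetitions allowed, lies in $\Z s$. We can therefore order $\Gamma_1$ so that their images are all positive. The lowest coefficient on the left of \eqref{square} is then $-1$, again a contradiction.

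\medskip\noindent\textit{Step 2: the Newton polygon.}
Now $F=\Pi+cS$. Each of $F,U,V$ has a single term of greatest degree, which is a unit; we call it the \textit{top} term. For $\sigma\in\Gamma\otimes\Q$ of degree $1$, define the \textit{$\sigma$-weight} of $x^\gamma$ to be $\gamma-(\deg\gamma)\sigma$. Let $\lo_\sigma$ and $\hi_\sigma$ give the sum of the terms of least and of greatest $\sigma$-weight. Both operations are multiplicative. They describe the edges of slope $\sigma$ on the lower and upper boundaries of the convex hull of the points $(\deg\gamma,\gamma)$. As in the theorem of Dumas \cite{dumas}, the slopes along either boundary for $F$, counted with their horizontal lengths, are those for $U$ and $V$ taken together. Moreover,
\begin{equation}\label{width}
\text{width of }U_0=(\text{sum of lower slopes of }U)-(\text{sum of upper slopes of }U),
\end{equation}
and likewise for $V$.

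The lower slopes of $F$ are $\sigma_y=y/\deg y$ and, if $\deg z>0$, also $\sigma_z=z/\deg z$. We no longer need $z\le y$, and when both slopes are present we choose the notation so that $\sigma_y\le\sigma_z$. If $\sigma_y<\sigma_z$, then
\begin{equation}\label{lows}
\lo_{\sigma_y}F=g_a(x^y)+c,\qquad\lo_{\sigma_z}F=\pm x^{\phi(a)y}g_b(x^z).
\end{equation}
The second of these is irreducible. In this case we may therefore name the factors so that all lower slopes of $U$ equal $\sigma_y$.

Let $\tau$ be the width of $S$, and let $\sigma_0$ be the slope of the line from $(0,\tau)$ to the point of the top term of $F$. We claim that $\sigma_0<\sigma_y$. Suppose not. If $\sigma_y$ is the only lower slope, then $\tau=0$, so $S=1$ and $P=\Pi$ is a fixed polynomial in one monomial. This contradicts \eqref{unbounded}. So $\sigma_y<\sigma_z$. The top term of $F$ has the greatest $\sigma_y$-weight in $F$, and hence the same holds for $U$. But the top term of $U$ also has the least $\sigma_y$-weight in $U$. Thus $U=\lo_{\sigma_y}U=\hi_{\sigma_y}U$ divides both
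\[
g_a(x^y)+c\qquad\text{and}\qquad\hi_{\sigma_y}F=\lambda_1g_a(x^y)+\lambda_2,
\]
where $\lambda_1$ is the top term of $g_b(x^z)$, and $\lambda_2$ is $0$ or a unit of degree $0$. So $U$ divides $c\lambda_1-\lambda_2$, and $U$ is cyclotomic. This contradiction proves the claim.

It follows that the upper boundary for $F$ is a single edge of slope $\sigma_0$. By \eqref{width}, both $U_0$ and $V_0$ have positive width.

\medskip\noindent\textit{Step 3: $S$ has a repeated factor.}
Let $\pi$ be an irreducible factor of $S$, and specialize $\OO[\Gamma_0]$ by a unitary character $\chi$ of $\Gamma_0$ at which $\pi$ vanishes. Then $UV$ specializes to the same polynomial in $t$ as $\Pi$ does, and all roots of that polynomial are on the unit circle. The leading coefficient of $U$ specializes to a number of absolute value $1$, so $|U_0(\chi)|=1$. These characters are Zariski dense in the zero set of $\pi$. Hence $\pi$ divides $U_0\bar U_0-1$, and similarly $V_0\bar V_0-1$. Since $U_0V_0=1+cS$, Lemma~\ref{edge} shows that $S$ is not squarefree.

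\medskip\noindent\textit{Step 4: the remaining case.}
By Step 3, there is a coincidence with $\mu(d)=\mu(d')=-1$. All coincidences have the same ratio $d/d'=y/z$, so all have $\mu(d)=\mu(d')$, and nothing was cancelled in \eqref{product}. Since $R=1$, it follows that $\deg z>0$ and that $n'$ and $m'$ are primes. Writing $g=g_a$, we have
\[
F=g(x^y)g(x^z)+g(x^s)^2,
\]
where $a$ is odd and squarefree, and $y,z,s$ are distinct positive primitive elements. In particular, $\sigma_0<\sigma_y<\sigma_z$. If $a=1$, then $U_0V_0=x^{2s}-2x^s+2$ is irreducible, contrary to Step 2. So $\phi(a)\ge2$. Put $\alpha=\deg y$ and $\beta=\deg z$. We will show both $\alpha<2\beta$ and $\alpha\ge2\beta$. We use the fact that the coefficient of $x^{\phi(a)-1}$ in $g(x)$ is $-\mu(a)\ne0$.

Let $\pi$ be $g(x^y)$ or $g(x^z)$. Modulo $\pi$ we have a Laurent polynomial ring over $\Z[\zeta]$, in which $U$ and $V$ divide $g(x^s)^2$. Over $\mathbb C$, each of them is therefore a constant times a monomial times a product of binomials $1-\xi x^\gamma$ with $\xi$ a root of unity. The constant can be taken to be an extreme coefficient, and it is then a unit of $\Z[\zeta]$. By Kronecker's theorem, as in Lemma~\ref{phase}, there are units $\lambda',\lambda''$ of $\Z[\Gamma]$ with
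\begin{equation}\label{kron}
\bar U\equiv\lambda'U,\qquad\bar V\equiv\lambda''V\pmod\pi .
\end{equation}
Let $\nu_U$ and $\nu_V$ be the highest terms of $U_0$ and $V_0$. They are units of degree $0$. Since the upper slopes all equal $\sigma_0$, we have $\hi_\sigma U=\nu_U$ and $\hi_\sigma V=\nu_V$ for $\sigma\in\{\sigma_y,\sigma_z\}$.

First take $\pi=g(x^y)$, whose terms all have $\sigma_y$-weight $0$. By \eqref{lows}, the product of $\lo_{\sigma_y}U$ and $\lo_{\sigma_y}V$ is $1+\pi$, so neither vanishes modulo $\pi$. Comparing the parts of least weight in \eqref{kron}, we see that each is congruent to a unit of $\Z[\Gamma]$. Lemma~\ref{edge}, with $\pi$ in place of $S$, shows that one of them has width $0$. By our naming of the factors,
\[
\lo_{\sigma_y}U=\pm(g(x^y)+1),\qquad\lo_{\sigma_y}V=\pm1 .
\]
Thus $U$ has degree $\phi(a)\alpha$, while $V$ has degree $\phi(a)\beta$ and $\lo_{\sigma_z}V=\pm g(x^z)$. The same comparison shows that $g(x^y)$ divides
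\[
\Theta_1=\nu_V\bar V\mp V .
\]
The degrees of the terms of $\Theta_1$ range from $-\phi(a)\beta$ to $\phi(a)\beta$, so $\alpha\le2\beta$. If equality held, then all terms of $\Theta_1/g(x^y)$ would have the same degree, and the degrees in $\Theta_1$ would be congruent to one another modulo $2\beta$. But $V$ has terms of the two positive degrees $\phi(a)\beta$ and $(\phi(a)-1)\beta$, and these survive in $\Theta_1$. Hence $\alpha<2\beta$.

Now take $\pi=g(x^z)$. The top term $\lambda_U=\pm x^{\phi(a)y}$ of $U$ is $\lo_{\sigma_z}U$. Comparing the parts of least $\sigma_z$-weight in \eqref{kron}, we find that $g(x^z)$ divides
\[
\Theta_2=\nu_U\bar U-\lambda_U^{-1}U .
\]
Every term of $\Theta_2$ has degree at most $0$ and $\sigma_y$-weight at least $0$. So a term of degree $-j$ has $\sigma_z$-weight at least $j(\sigma_z-\sigma_y)$. The part of $\Theta_2$ of $\sigma_y$-weight $0$ is $1-x^{-\phi(a)y}(g(x^y)+1)$. It contains the term $\pm x^{-y}$, whose $\sigma_z$-weight is $\alpha(\sigma_z-\sigma_y)$. On the other hand, $\lo_{\sigma_z}\Theta_2$ is a non-zero multiple of $g(x^z)$, so it contains a term of degree at most $-\phi(a)\beta$. Hence $\alpha\ge\phi(a)\beta\ge2\beta$. This contradiction finishes the proof.
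\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
The lowest coefficient of $P_2f$ is $1+c$, and its highest coefficient is a unit. By Lemma~\ref{multi}, we can therefore write $P_2f=F_0F_1$ with $F_0$ irreducible in $\OO[\Gamma]$ and $F_1$ cyclotomic.

We claim that $F_0$ stays irreducible in $\OO[\Gamma']$. Let $\Gamma''$ consist of the elements of $\Gamma'$ having a positive multiple in $\Gamma$. Since $\OO[\Gamma']$ is a Laurent polynomial ring over $\OO[\Gamma'']$, it suffices to work with $\Gamma''$. Consider the group generated by $\mathrm{Gal}(\overline\Q/\Q(c))$ and the substitutions $x^\gamma\mapsto\chi(\gamma)x^\gamma$, where $\chi$ is a character of the finite group $\Gamma''/\Gamma$. Its ring of invariants in $\overline\Q[\Gamma'']$ is $\Q(c)[\Gamma]$, so it permutes the irreducible factors of $F_0$ in $\overline\Q[\Gamma'']$ transitively, up to associates. For each such factor, form the ratio of its lowest to its highest coefficient. These ratios are conjugate up to roots of unity, so they have the same absolute norm from a common number field. Their product is a unit times $1+c$, so this norm exceeds $1$. Thus every non-unit factor of $F_0$ in $\OO[\Gamma'']$ has a non-unit lowest coefficient. As $1+c$ is prime, the claim follows.

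Put $G=P_2W\in\OO[\Gamma']$. From $W\widetilde W=f\tilde f$ we obtain $G\bar G=F_0\bar F_0F_1\bar F_1$. Each irreducible factor $\pi$ of $F_1$ is an associate of $\bar\pi$, so $G$ is an associate of $F_0F_1$ or of $\bar F_0\bar F_1$. For all late members of our sequence, this says that $W/f=\tilde v/v$ or $W/\tilde f=u/\tilde u$ is a monomial. This contradicts Lemma~\ref{phase}(i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
By Theorem~\ref{mainthm}, we have $\Phi_n(x)\Phi_m(x)=P_0(x^j)$, where $P_0$ is a product of one or two cyclotomic polynomials of bounded index. If $j=sq$, where the primes dividing $s$ divide $m_0$ and $q$ is coprime to $m_0$, then
\[
\Phi_{m_0}(x^j)=\prod_{d\mid q}\Phi_{dsm_0}(x).
\]
If $P_0=\Phi_{n_0}\Phi_{m_0}$, then $q=1$ for both factors, and we obtain the first form. If $P_0=\Phi_{m_0}$, then $q$ is prime, and we obtain the second. For a coprime pair, only the first form with $s=1$ is possible. For a squarefree pair, $s=1$ in both forms, so one of $n$ and $m$ is at most $C_0$.
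\end{proof}

\section{Concluding remarks}

Our results fall short of Conjecture~\ref{conj} itself by finitely many polynomials. The argument of Sections~5 and~6 proceeds by subsequences and gives no numerical value for $L_0$, so we do not know whether the computations in \cite{fms} already cover these polynomials. An isolated exception of the kind that Theorem~\ref{mainthm} allows does occur with the other sign:
\[
\Phi_8(x)\Phi_{12}(x)-1=x^2(x^3+x^2-1)(x^3-x^2+1).
\]

We make no claim here about Nicol's conjecture. When $\phi(n)=\phi(m)$, the polynomial $\Phi_n(x)+\Phi_m(x)$ is its own reciprocal. The quotient $\tilde v/v$ on which our proofs depend may then be constant, so that case appears to need a different idea.

\end{document}
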